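\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator*{\slim}{s-lim}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\newtheorem{Def}{Definition}
\newtheorem{Ass}[Def]{Assumption}
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Cor}[Def]{Corollary}
\theoremstyle{definition}
\newtheorem{Rmk}{Remark}
\newtheorem{Exm}[Rmk]{Example}
\newcommand{\del}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hac}{\mathcal{H}_{ac}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\jr}{\langle r\rangle}

\title{Completeness of wave operators with time-dependent modifiers
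on scattering manifolds without convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Itozaki's modified wave operators for Schr\"odinger operators with
long-range perturbations on manifolds with conic ends. The angular metric is a
symbol of order zero, so the end need not be convex and may contain trapped
geodesics arbitrarily far out. We show that the range consists exactly of the
absolutely continuous states whose angular kinetic energy tends to zero. We then
prove that the wave operators are complete, and remain so under $C^1$-small
changes of the metric, if and only if no curve of geodesic curvature $o(1/r)$
goes to infinity while staying away from the radial direction. Completeness can
fail even on a weakly convex end.
\end{abstract}

\section{Introduction}

In this paper, we determine the range of the modified wave operators constructed
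by Itozaki \cite{It}, and we find the geometric condition that is equivalent to
their stable completeness. As in \cite{It}, the coefficients may decay at any
power rate, and the angular metric need not converge or be monotone.

Let $M$ be a connected manifold of dimension $n\ge2$ which is the union of a
relatively compact part and an end $M_\infty\cong\R_+\times\del M\ni(r,\theta)$,
where $\del M$ is a closed manifold. We fix a Riemannian metric and a smooth
positive density $d\mu$ on $\del M$. Let $\mathcal H=L^2(M,G\,dx)$, where $G$ is a
smooth positive density with $G\,dx=r^{n-1}dr\,d\mu$ for $r>1/2$. We consider
$H=P_0+V$, where $V$ is real and smooth, and $P_0$ is a formally self-adjoint
second order elliptic operator with real smooth coefficients such that
\[
P_0=-\frac12G^{-1}(\del_r,\del_\theta/r)\,G
\begin{pmatrix}1+a_1&a_2\\ {}^ta_2&a_3\end{pmatrix}
\begin{pmatrix}\del_r\\ \del_\theta/r\end{pmatrix}\qquad\text{for }r>1 .
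\]

\begin{Ass}\label{ass}
The tensor $a_3$ is uniformly positive definite, and for some $\epsilon\in(0,1)$
and all $l,\alpha$,
\[
|\del_r^l\del_\theta^\alpha(a_1,a_2,V)|\le C_{l\alpha}r^{-\epsilon-l},\qquad
|\del_r^l\del_\theta^\alpha a_3|\le C_{l\alpha}r^{-l}\qquad(r>1).
\]
\end{Ass}

Then $H$ is essentially self-adjoint on $C_0^\infty(M)$, and its essential
spectrum lies in $[0,\infty)$. We write $\Hac$ for its absolutely continuous
subspace. The classical Hamiltonian is
\[
h(r,\theta,\rho,\omega)=\frac12(1+a_1)\rho^2+\frac{\rho\,a_2\cdot\omega}{r}
+\frac{a_3(\omega,\omega)}{2r^2}+V .
\]

The reference space is $\mathcal H_f=L^2(\R\times\del M,dr\,d\mu)$, and
$\mathcal H_f^\pm$ is its subspace on which $\pm D_r\ge0$. We put
$Ju=r^{-(n-1)/2}j(r)u$, where $j$ is smooth and real, $j=0$ for $r\le1/2$ and
$j=1$ for $r\ge1$. We use the following result of \cite[Theorems 3 and 13]{It},
decreasing $\epsilon$ if necessary. There is a real smooth function
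$S(t,\rho,\theta)$ such that, for $\pm\rho$ in any compact subset of $(0,\infty)$
and $\pm t$ large,
\begin{equation}\label{HJ}
\del_tS=h(\del_\rho S,\theta,\rho,-\del_\theta S),\qquad
|\del_\rho^l\del_\theta^\alpha(S-t\rho^2/2)|\le C_{l\alpha}|t|^{1-\epsilon}.
\end{equation}
The limits
\[
\Omega_\pm=\slim_{t\to\pm\infty}e^{itH}Je^{-iS(t,D_r,\theta)}
\]
exist on $\mathcal H_f^\pm$, are isometric there, and intertwine $H$ and
$D_r^2/2$. We denote the orthogonal projection onto $\Ran\Omega_\pm\subset\Hac$
by $\Pi_\pm$. The wave operators are \emph{complete} if $\Ran\Omega_\pm=\Hac$.

The geometry enters through the metric
\[
g=dr^2+r^2a_3^{-1}
\]
on the end. We measure its perturbations by
$\|b\|_1=\sup_{r>1}(|b|+|r\del_rb|+|\nabla_\theta b|)$.

\begin{Def}
A \emph{spiral} is a smooth curve $c(\ell)$, $\ell\ge0$, in the end, parametrized
by $g$-arclength, such that as $\ell\to\infty$
\[
r\to\infty,\qquad r\,|\nabla_{c'}c'|_g\to0,\qquad \limsup\frac{dr}{d\ell}<1 .
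\]
\end{Def}

We now state our main theorems. The first requires no geometric condition. Let
$L=j(r)r^{-1}d_\theta$, so that $\|L\psi\|^2$ measures the angular kinetic energy
of $\psi$.

\begin{Thm}\label{range}
Suppose Assumption \ref{ass}, and let $\psi\in\Hac\cap D(H)$.
\begin{enumerate}
\item[(i)] $\|Le^{-itH}\Pi_\pm\psi\|\to0$ as $t\to\pm\infty$.
\item[(ii)] For each $\varphi\in C_0^\infty(0,\infty)$ there is $C$, independent
of $\psi$, such that
\[
\|\varphi(H)(1-\Pi_\pm)\psi\|\le C\liminf_{t\to\pm\infty}\|Le^{-itH}\psi\|.
\]
\end{enumerate}
In particular, $\psi\in\Ran\Omega_\pm$ if and only if
$\liminf_{t\to\pm\infty}\|Le^{-itH}\psi\|=0$.
\end{Thm}

\begin{Thm}\label{main}
Under Assumption \ref{ass} the following are equivalent.
\begin{enumerate}
\item[(i)] The metric $g$ has no spiral.
\item[(ii)] There is $\eta>0$ such that the wave operators are complete for every
operator which satisfies Assumption \ref{ass} and whose angular coefficient
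$\tilde a_3$ obeys $\|\tilde a_3-a_3\|_1<\eta$.
\end{enumerate}
In particular, $\Ran\Omega_\pm=\Hac$ if $g$ has no spiral. If $g$ has a spiral,
the incomplete operators can be chosen unitarily equivalent to Laplacians
$-\frac12\Delta_{\tilde g}$, where $\tilde g=dr^2+r^2\tilde a_3^{-1}$ on the end.
\end{Thm}

A convenient sufficient condition is expressed by the function
\[
\kappa(s)=\max_{\theta,\ \omega\ne0}
\frac{r\del_ra_3(\omega,\omega)}{a_3(\omega,\omega)}\bigg|_{r=e^s}.
\]
The sphere $\{r=e^s\}$ is strictly convex for $g$ exactly when $\kappa(s)<2$.

\begin{Cor}\label{cor}
Suppose Assumption \ref{ass}. If there are $\alpha_i\to\infty$ and $\beta_i$ with
$\beta_i-\alpha_i\to\infty$ and
\begin{equation}\label{avg}
\limsup_{i\to\infty}\frac1{\beta_i-\alpha_i}\int_{\alpha_i}^{\beta_i}\kappa(s)\,ds<2,
\end{equation}
then the wave operators are complete.
\end{Cor}

\begin{Rmk}
Condition \eqref{avg} asks for convexity only on average, and only on an
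arbitrarily sparse sequence of annuli. It holds if $a_3$ has a limit at infinity.
It also holds for every warped product $dr^2+f(r)^2g_{\del M}$ allowed by
Assumption \ref{ass}, since $\kappa$ then has a bounded primitive. For
$f=r(2+\sin(10\log r))$ there are stably trapped geodesics arbitrarily far out.
\end{Rmk}

\begin{Rmk}
Example \ref{ex1} gives an incomplete Laplacian with $\kappa\equiv2$. Thus
completeness is false in general in the setting of \cite{It}, and the strict
inequality in \eqref{avg} is needed. Example \ref{ex2} gives a complete Laplacian
with exactly the same spirals. Thus the stability in Theorem \ref{main}(ii)
cannot be dropped.
\end{Rmk}

\begin{Rmk}
We do not treat the general rough short-range differential operators allowed in
\cite{It}. A bounded real potential $O(r^{-n-\epsilon})$ may be added to $H$
without affecting completeness, by Birman's theorem \cite[Theorem XI.10]{RS} and
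the chain rule. We make no claim about the singular continuous spectrum.
\end{Rmk}

For the Euclidean long-range theory we refer to \cite{DG}, and to \cite{IS4} for
recent results. Scattering manifolds were introduced by Melrose \cite{Me}. Ito
and Nakamura \cite{IN} proved completeness in the present two-space formulation
when $a_1$ and $V$ are of short range and $a_3$ converges at a power rate; see
\cite{It2} for other rates of growth of the end. Ito and Skibsted
\cite{IS1,IS2,IS3} proved completeness without an asymptotic model. Their
long-range theory also covers hyperbolic ends, obstacles and coefficients of
limited smoothness. It assumes uniform strict convexity of the large spheres,
with lower bounds on the convexity constant and on the decay exponents, and in
particular it excludes trapping near infinity.

Spirals have appeared before in scattering theory. Cornean, Herbst and Skibsted
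\cite{CHS} found quantum states that follow logarithmic spirals in a long-range
magnetic field. Herbst and Skibsted \cite{HS} showed that certain unstable
classical channels carry no quantum states, and their examples include spiral
geodesics.

We outline the proofs. In Section \ref{sec2}, we describe spirals by chains in
the sense of Conley \cite{Co}. If there is no spiral, we construct barriers in
phase space which non-radial trajectories can cross only inwards. If there is
one, we turn it into a stable geodesic by a $C^1$-small change of the metric.
Related perturbations occur in Rifford's closing lemma \cite{Ri}.

In Section \ref{sec3}, we show that outgoing, nearly radial waves belong to
$\Ran\Omega_+$ up to rapidly decaying errors. We use the position representation
of the modified dynamics, which goes back to Yafaev \cite{Ya}. Theorem
\ref{range} then follows by the argument of Enss \cite{En}.

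In Section \ref{sec4}, we prove completeness. Trapping rules out the usual Mourre
estimate. We use instead the Hilbert--Schmidt bound for absolutely continuous
states, together with a commutator estimate at the barriers whose error decays
at an arbitrarily high power. The idea of excluding absolutely continuous
spectrum by a sequence of barriers is due to Simon and Spencer \cite{SS}. In
Section \ref{sec5}, we obtain an additional channel from a Gaussian beam
\cite{Ra} on the stable geodesic. Section \ref{sec6} contains the examples.

\medskip\noindent\textbf{Notations.}
We write $s=\log r$, $\nu=\omega/r$ and $\psi(t)=e^{-itH}\psi$. The norm $|\nu|$
refers to the fixed metric on $\del M$, and $\jr$ is a smooth positive function
equal to $r$ for large $r$. A \emph{shell} is a set $\{m\le s\le m+1\}$. Complex
conjugation commutes with $H$, and $-S(-t,-\rho,\theta)$ again satisfies
\eqref{HJ}. It therefore suffices to treat $\Omega_+$.

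\section{Classical mechanics}\label{sec2}

\subsection{Trajectories and chains}

Only large $s$ matters here, so we modify $a_3$ for $s\le1$ and extend it to all
$s\in\R$ with the same type of bounds. Let $p=\frac12(\rho^2+a_3(\nu,\nu))$, and
identify $\Sigma=\{2p=1\}$ with the unit tangent bundle of $g$. Distances in
$\Sigma$ are measured by a fixed metric on the $(s,\theta,\rho,\nu)$-space which
is invariant under translation in $s$. Distances in the end are measured by
$\hat g=r^{-2}g$, which has bounded geometry. The rescaled Hamilton field
$X=rH_p$ is
\begin{equation}\label{X}
\begin{aligned}
\dot s&=\rho,&\dot\rho&=a_3(\nu,\nu)-\tfrac12\del_sa_3(\nu,\nu),\\
\dot\theta&=a_3\nu,&\dot\nu&=-\rho\nu-\tfrac12\del_\theta a_3(\nu,\nu).
\end{aligned}
\end{equation}
Its flow $\Phi_\tau$ on $\Sigma$ has bounded derivatives of all orders for bounded
$\tau$. We parametrize curves by $\hat g$-arclength $\tau$, so $d\tau=d\ell/r$,
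and we put $\bk=r\nabla_{c'}c'$, measured in $g$. The unit tangent of a curve
satisfies $\dot z=X(z)+O(|\bk|)$. A curve is called \emph{regular} if its
$\tau$-derivatives of every order are bounded.

\begin{Lem}\label{cone}
There is $\delta_*>0$, depending only on $\|a_3\|_1$ and the ellipticity constant,
such that $|\nu|\ge\delta_*$ on every spiral for large $\tau$.
\end{Lem}

\begin{proof}
By \eqref{X},
$\frac d{d\tau}|\nu|^2=-2\rho|\nu|^2+O(|\nu|^3+|\bk||\nu|)$. For small $\delta_*$
we thus have
\[
\pm\frac d{d\tau}|\nu|\le-\frac12|\nu|+C|\bk|
\quad\text{on }\{\pm\rho>0,\ |\nu|\le\delta_*\}.
\]
If the spiral enters this set with $\rho>0$ at a late time, it stays there and
$\rho\to1$. If it is in this set with $\rho<0$ at arbitrarily late times, the
same argument in reversed time shows that $r$ is eventually decreasing. Both
conclusions contradict the definition.
\end{proof}

Let $\cO_\delta=\{z\in\Sigma:\rho>0,\ |\nu|<\delta\}$. Along the flow,
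$|\frac d{d\tau}|\nu||\le C|\nu|$. Hence, for small $\delta$,
\begin{equation}\label{Oinv}
\Phi_\tau\cO_\delta\subset\cO_{C_0\delta}\qquad(|\tau|\le4).
\end{equation}
A \emph{$(\delta,\eta)$-chain} is a finite or infinite sequence $z_0,z_1,\dots$ in
$\Sigma\setminus\cO_\delta$ whose \emph{jumps}
$\eta_i=d(\Phi_{\tau_i}z_i,z_{i+1})$ are at most $\eta$, for some
$\tau_i\in[1,2]$. It is \emph{escaping} if $s(z_i)\to\infty$.

If $\eta\ll\delta$, we can \emph{join} a chain to a regular curve. To do so, we
interpolate with a fixed cut-off, in a chart at $z_{i+1}$, between the geodesic
coming from $z_i$ and the geodesic through $z_{i+1}$. The $i$-th piece has
$|\bk|\le C\eta_i$, and its tangent is within $C\eta_i$ of the orbit of $z_i$. By
\eqref{Oinv}, the curve avoids $\cO_{\delta/2C_0}$.

\begin{Lem}\label{chain}
Suppose that $g$ has no spiral.
\begin{enumerate}
\item[(i)] For each small $\delta>0$ there is $\eta>0$ such that no
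$(\delta,\eta)$-chain is escaping.
\item[(ii)] If $\tilde a_3$ satisfies Assumption \ref{ass} and
$\|\tilde a_3-a_3\|_1$ is small enough, then $dr^2+r^2\tilde a_3^{-1}$ has no
spiral.
\end{enumerate}
\end{Lem}

\begin{proof}
(i) Suppose that there is an escaping $(\delta,1/i)$-chain for every $i$. For
large integers $m$, let $z^i(m)$ be its last point with $s\le m$. After
translation by $-m$ in $s$, these points lie in a fixed compact set. By a diagonal
argument, they converge for each $i$ along a common sequence of $m$'s. Passing to
a subsequence of the chains, we may assume that the limits converge as
$i\to\infty$. We can then choose $m_1\ll m_2\ll\cdots$ with
$d(z^i(m_i),z^{i+1}(m_i))\to0$. Follow the $i$-th chain up to $z^i(m_i)$, replace
this point by $z^{i+1}(m_i)$, and continue with the next chain. The result is an
escaping chain whose jumps tend to zero. Joining it gives a spiral, a
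contradiction.

(ii) A spiral of the new metric eventually has $|\nu|\ge\delta_*$, where
$\delta_*$ is uniform by Lemma \ref{cone}. Its geodesic curvature for $g$ is
eventually at most $C\eta/r$ if $\|\tilde a_3-a_3\|_1<\eta$. Its tangents at large
integer $\tau$ form an escaping $(\delta_*/2,C\eta)$-chain for $g$. For small
$\eta$ this contradicts (i).
\end{proof}

The next lemma reduces Corollary \ref{cor} to Theorem \ref{main}.

\begin{Lem}
If \eqref{avg} holds, then $g$ has no spiral.
\end{Lem}

\begin{proof}
We may assume that the means in \eqref{avg} are at most $2-2c$, with $c>0$. Let
$s_i$ maximize $\int_{\alpha_i}^s(\kappa-2+c)$ on $[\alpha_i,\beta_i]$. Since
$\kappa$ is bounded, $\beta_i-s_i\to\infty$. Moreover
$\int_{s_i}^s(2-\kappa)\ge c(s-s_i)$ for $s_i\le s\le\beta_i$.

On a spiral, \eqref{X} gives $\dot\rho\ge\frac12(2-\kappa(s))(1-\rho^2)-o(1)$.
Shift $\tau$ so that the last visit to $s=s_i$ occurs at $\tau=0$, and shift $s$
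by $-s_i$. As $\kappa$ is Lipschitz, the Arzel\`a--Ascoli theorem gives limits
$s(\tau)\ge0$, $\rho(\tau)$ and a continuous function $m$ with
\[
s(0)=0,\quad\rho(0)\ge0,\quad\dot s=\rho,\quad
\dot\rho\ge\tfrac12m(s)(1-\rho^2),\quad\int_0^sm\ge cs,\quad\sup\rho<1 .
\]
Since $m(0)\ge c$, we have $\rho>0$ for small $\tau>0$. As long as $\rho>0$,
integration gives $1-\rho^2\le e^{-cs}$. Hence $\rho$ stays positive,
$s\to\infty$ and $\rho\to1$, a contradiction.
\end{proof}

\subsection{Barriers}

For $\eta>0$ we partition $\Sigma$ into \emph{cells} of diameter at most $\eta$,
so that a bounded number of cells meets each shell.

\begin{Prop}\label{barrier}
Suppose that $g$ has no spiral, and let $\delta>0$ be small. For each large $R$
there is $q=q_R\in C^\infty(\Sigma;[0,4])$, with derivatives of every order
bounded uniformly in $R$, such that $q=4$ for $r\le e^{-4}R$, $q=0$ for all
sufficiently large $r$, and
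\[
Xq=1\quad\text{on }\{1<q<3\}\setminus\cO_{C_0\delta}.
\]
\end{Prop}

\begin{proof}
Let $\eta$ be small, independently of $R$. Let $Z$ be the union of
$\{s\le\log R\}$ and of all finite $(\delta,\eta)$-chains with
$s(z_0)\le\log R+3$.

We claim that $s$ is bounded above on $Z$. Consider the cells meeting
$\{s\ge\log R\}\setminus\cO_\delta$, and draw an arrow from one to another if some
step of a chain leads from the first to the second. This graph is locally finite.
If the claim fails, infinitely many cells can be reached from the finitely many
cells that meet $\{\log R\le s\le\log R+3\}$. K\"onig's lemma gives an infinite
path of distinct cells. Choosing a point outside $\cO_\delta$ in each of them, we
obtain an escaping $(\delta,C\eta)$-chain. This contradicts Lemma \ref{chain} if
$\eta$ is small.

Choose $b\in C^\infty(\Sigma;[0,1])$ equal to $1$ on $Z$ and supported within
distance $\eta/C$ of $Z$, with derivative bounds independent of $R$. If $C$ is
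large, the definition of $Z$ shows that
\[
b(z)>0,\quad1\le\tau\le2,\quad\Phi_\tau z\notin\cO_\delta
\quad\Longrightarrow\quad b(\Phi_\tau z)=1 .
\]
Set $q=\int_0^4b\circ\Phi_\tau\,d\tau$, so that $Xq=b\circ\Phi_4-b$. Let
$z\notin\cO_{C_0\delta}$. By \eqref{Oinv}, its orbit avoids $\cO_\delta$ for
$0\le\tau\le4$, so we can iterate the implication. If $b(z)>0$, we obtain
$q(z)\ge3$. If $b(\Phi_4z)<1$, then $b(\Phi_\tau z)=0$ for $0\le\tau\le3$, and
$q(z)\le1$. Thus $1<q(z)<3$ implies $Xq(z)=1$. The other properties follow from
$|\dot s|\le1$.
\end{proof}

\subsection{Stable geodesics}

Along a geodesic, let $\mathcal R(\ell)$ be the symmetric matrix of the Jacobi
operator in a parallel orthonormal normal frame.

\begin{Prop}\label{stable}
Suppose that $g$ has a spiral. There are real functions $w$ with bounded
derivatives of all orders in $(s,\theta)$, and with $\|w\|_1$ arbitrarily small,
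such that $\tilde g=dr^2+r^2e^{2w}a_3^{-1}$ has a geodesic $c(\ell)$, $\ell\ge0$,
in the end with the following properties.
\begin{enumerate}
\item[(i)] The $\tau$-time spent by $c$ in a shell is bounded uniformly in the
shell.
\item[(ii)] The equation
\begin{equation}\label{ric}
\frac{d\Gamma}{d\ell}+\Gamma^2+\mathcal R=0
\end{equation}
has a complex symmetric solution such that $r\Gamma$ and each of its
$\tau$-derivatives are bounded, and $\operatorname{Im}(r\Gamma)$ is uniformly
positive definite.
\end{enumerate}
\end{Prop}

\begin{proof}
Fix a small $\eta>0$. The constants $C$ in bounds of the form $C\eta$ below are
independent of $\eta$. Other bounds may depend on $\eta$, but are uniform along
the curve. We discard an initial piece of the curve whenever convenient.

\emph{Step 1: removal of loops.} The tangents of the spiral at large integer
$\tau$ form a chain with jumps at most $\eta$ and $|\nu|\ge\delta_*$. It visits
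each cell finitely often. From its first point, pass to the successor of the last
point in the same cell, and repeat. The new chain has jumps at most $C\eta$ and
visits each cell at most once. Joining it gives a regular curve $c$ which
satisfies (i), $|\bk|\le C\eta$ and $|\nu|\ge\delta_*/C$. Steps 2 and 3 preserve
these properties.

\emph{Step 2: general position.} Choose $\ell_0>0$ so small that arcs of length
$10\ell_0$ are nearly straight in a chart. We arrange that, for some
$\sigma_1>0$,
\begin{equation}\label{sep}
d\bigl(z(\tau),\pm z(\tau')\bigr)\ge\sigma_1\qquad\text{if }|\tau-\tau'|\ge\ell_0,
\end{equation}
where $z$ is the unit tangent and $-z$ its opposite.

Cut $c$ into arcs of length $\ell_0/10$. By (i), we can colour the arcs with
finitely many colours so that arcs of the same colour are at distance at least
$1$. In a chart, perturb an arc with midpoint $\tau_0$ by
$\beta(\tau)(u+(\tau-\tau_0)u')$. Here $u,u'\in\R^n$, and $\beta$ equals $1$ on
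the arc and is supported in its union with its two neighbours. For fixed $\tau$
on the arc, the map from $(u,u')$ to the unit tangent is a submersion onto a space
of dimension $2n-1$.

Call $(u,u')$ bad if some tangent of the perturbed arc comes within $\sigma$ of
some $\pm z(\tau')$, where $\tau'$ is at distance at least $\ell_0/2$ from the
arc. By (i), the relevant pairs $(\tau,\tau')$ are covered by $O(\sigma^{-2})$
squares of side $\sigma$. So the bad $(u,u')$ in a small ball have measure
$O(\sigma^{2n-3})$. Since $n\ge2$, each small ball about $0$ contains a good
$(u,u')$, for some $\sigma$ depending on its radius but not on the arc. Treat all
arcs of one colour at once. Then treat the next colour, with a radius much
smaller than the separations already obtained, and so on. This gives \eqref{sep}.

\emph{Step 3: crossings.} For $\sigma\ll\sigma_1$, let $\mathcal B$ be the set of
$\tau$ such that $d(c(\tau),c(\tau'))\le\sigma$ for some $\tau'$ with
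$|\tau-\tau'|\ge\ell_0$. Cut $c$ into arcs whose length is a small multiple of
$\sigma_1$. By \eqref{sep}, two arcs containing such a pair make an angle at least
$\sigma_1/C$ throughout. Comparing their chords, we see that the points of one
arc within $\sigma$ of the other form a set of diameter $O(\sigma/\sigma_1)$.
Hence $\mathcal B$ is covered by intervals of length $C_1\sigma$, at most $N_1$ of
which meet any unit interval. Here $C_1\ge1$ and $N_1$ are independent of
$\sigma$.

Write $mI$ for the concentric enlargement of an interval $I$ by the factor $m$.
Whenever $5I$ and $5I'$ meet, replace $I$ and $I'$ by their convex hull, and
repeat. A hull formed in this way from at most $2N_1$ original intervals has
length $O(\sigma)<1$, so it contains at most $N_1$ of them. Thus no hull ever
absorbs more than $N_1$. We obtain intervals $I_i$ covering $\mathcal B$, with
$\sigma\le|I_i|\le C_2\sigma$ and with the $5I_i$ disjoint.

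On $3I_i$, replace $c$ by the geodesic tangent to it at the midpoint, and
interpolate by a cut-off on $5I_i\setminus3I_i$. On $5I_i$, the difference of the
two curves and its first two derivatives are at most $C\eta|I_i|^2$, $C\eta|I_i|$
and $C\eta$. So the new curve still has $|\bk|\le C\eta$, and it has moved by
$O(\sigma^2)$. Fix $\sigma$ so small that this is less than $\sigma/4$. Now
$\bk=0$ on $\bigcup3I_i$. Over the complement of $\bigcup I_i$, a sufficiently
thin normal tube of fixed radius is embedded and meets the curve only in its
axis. Let $(\tau,y)$ be normal coordinates for $\hat g$ in this tube.

\emph{Step 4: making $c$ a geodesic.} If $w=0$ on $c$, the Euler--Lagrange
equation says that $c$ is a geodesic of $dr^2+r^2e^{2w}a_3^{-1}$ precisely when
\[
\nabla_{c'}c'=a_3(\nu,\nu)\operatorname{grad}_gw\quad\text{on }c .
\]
The left side is normal to $c$, and $a_3(\nu,\nu)$ is bounded below independently
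of $\eta$. We therefore solve this by $w_1=(m(\tau)\cdot y)\chi(|y|/\sigma_2)$,
where $\chi$ is a cut-off equal to $1$ near $0$, $|m|\le C\eta$, and $m=0$ on
$\bigcup3I_i$. If $\sigma_2$ is small, then $\|w_1\|_1\le C\eta$. Let
$\mathcal R_1$ be the Jacobi operator for $w=w_1$.

\emph{Step 5: making $c$ stable.} In every unit interval choose an interval $I$,
of fixed length, which misses $\bigcup5I_i$. Add to $w_1$ a function
$w_2=(A(\tau)y\cdot y)\chi(|y|/\sigma_3)$, where $A$ is symmetric and supported in
these intervals. This leaves the $1$-jet of the metric on $c$ unchanged. By the
coordinate formula for curvature, it changes the Jacobi operator by
$-a_3(\nu,\nu)\operatorname{Hess}w_2$. Also $\|w_2\|_1=O(\sigma_3)$. Hence we may
alter $r^2\mathcal R_1$ inside these intervals by any symmetric matrix function
with bounded $\tau$-derivatives, and keep $\|w_1+w_2\|_1\le C\eta$.

A solution of \eqref{ric} for $\mathcal R_1$ with $r\Gamma=i$ at some point exists
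for all $\tau$. Over bounded $\tau$-intervals, $r\Gamma$ stays in a compact subset
of $\{\operatorname{Im}>0\}$, because the Jacobi flow is symplectic and acts on
this Siegel half-space. On one of the intervals $I$, let $\Gamma_+$ be the
solution with $r\Gamma_+=i$ at the right endpoint of $I$. Let $\Gamma_-$ be the
corresponding solution for the preceding interval. Interpolate by a cut-off from
$\operatorname{Im}\Gamma_-$ to $\operatorname{Im}\Gamma_+$ on $I$, obtaining
$\Gamma_2>0$. Let $\Gamma_1$ be the unique solution of
\[
\Gamma_1\Gamma_2+\Gamma_2\Gamma_1=-d\Gamma_2/d\ell .
\]
It is real symmetric, and equals $\operatorname{Re}\Gamma_\mp$ near the two ends
of $I$. Then $\Gamma=\Gamma_1+i\Gamma_2$ solves \eqref{ric} with
$\mathcal R=-d\Gamma_1/d\ell-\Gamma_1^2+\Gamma_2^2$, which equals $\mathcal R_1$
near the ends of $I$. We choose $w_2$ to produce this $\mathcal R$ on every $I$.
This proves (ii).
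\end{proof}

\section{Proof of Theorem \ref{range}}\label{sec3}

We use the scattering calculus with symbolic coefficients \cite{Me}. Let $S^m$
consist of the functions on $T^*M$ which, with all derivatives in
$(s,\theta,\rho,\nu)$, are $O(r^m)$ and rapidly decreasing in the momentum. Let
$\Op$ be the left quantization in the conic charts $x=(r,r\theta)$, and let
$\Psi^m$ be the resulting class of operators, including those with rapidly
decreasing smooth kernels. An operator is \emph{microsupported} in a set if its
full symbol is $O(r^{-\infty})$ outside that set.

Besides the composition rules, we use the following standard facts; see
\cite[Sections 18.5--18.6]{Ho} and \cite[Appendix D]{DG}.
\begin{itemize}
\item Elements of $\Psi^m$ are bounded for $m\le0$, compact for $m<0$, and
Hilbert--Schmidt for $m<-n/2$.
\item If $a\in S^m$ is supported in the end, then
$i[H,\Op(a)]-\Op(H_pa)\in\Psi^{m-1-\epsilon}$.
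\item If $\varphi\in C_0^\infty(\R)$, then $\varphi(H)\in\Psi^0$. Its symbol is
$\varphi(p)$ modulo $S^{-\epsilon}$, and it is microsupported in
$\{p\in I\}$ for every neighbourhood $I$ of $\supp\varphi$.
\item (Sharp G\aa rding inequality.) If $E=E^*\in\Psi^m$ has a nonnegative symbol
modulo $S^{m-\epsilon}$, then $E\ge-C\jr^{m-\epsilon}$.
\end{itemize}

The following proposition is the main estimate of this section.

\begin{Prop}\label{key}
For every compact interval $\cJ\subset(0,\infty)$ there is $\delta_0>0$ such that
the sets $\mathcal C_\pm=\{\pm\rho\in\cJ,\ |\nu|\le\delta_0\}$ have the following
properties.
\begin{enumerate}
\item[(i)] If $m\in\R$ and $A\in\Psi^m$ is microsupported in $\mathcal C_+$, then
$A(1-\Pi_+)$ extends to a Hilbert--Schmidt operator.
\item[(ii)] If $A\in\Psi^0$ is microsupported in $\mathcal C_-$ and $\psi\in\Hac$,
then $A\psi(t)\to0$ as $t\to+\infty$.
\end{enumerate}
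\end{Prop}

We first rewrite $\Omega_+$. Put $v=r/t$ and $Y=(0,\infty)_v\times\del M$, with
measure $dv\,d\mu$. All estimates in $Y$ are locally uniform and hold for large
$t$. Let $K(t,r,\theta)$ be the value of $r\rho-S(t,\rho,\theta)$ at its critical
point $\rho$ near $v$. By \eqref{HJ},
\begin{equation}\label{K}
\del_tK+h(r,\theta,\del_rK,\del_\theta K)=0,\qquad
K/t=v^2/2+O(t^{-\epsilon})\quad\text{in }C^\infty(Y).
\end{equation}
In the variables $(v,\theta)$, the velocity field on the graph of $dK$ is
\[
\frac{dv}{dt}=\frac{\del_\rho h-v}{t},\qquad\frac{d\theta}{dt}=\del_\omega h,
\]
and it is $O(t^{-1-\epsilon})$ in $C^\infty(Y)$. Integrating from $t=\infty$, we
obtain its flow $\Xi_t=\mathrm{id}+O(t^{-\epsilon})$ in $C^\infty(Y)$.

For $u\in C_0^\infty(Y)$, push the half-density $u|dv\,d\mu|^{1/2}$ forward by
$\Xi_t$ followed by $(v,\theta)\mapsto(tv,\theta)$. Multiply by $e^{iK}$, and call
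the resulting element of $\mathcal H$ $\cU(t)u$. Then $\cU(t)$ is isometric, and
$\cU(t)u$ is supported where $r\asymp t$. The eikonal equation \eqref{K} and the
transport of half-densities give
\begin{equation}\label{conj}
(i\del_t-H)\,\cU(t)=\cU(t)\bigl(i\del_t-t^{-2}B(t)\bigr),
\end{equation}
where $t^{-2}B(t)$ is the pull-back of $P_0$. By Assumption \ref{ass}, $B(t)$ is a
second order operator whose coefficients are bounded in $C^\infty(Y)$ uniformly
in $t$. Its principal symbol $b(t,y,\xi)$ is real and quadratic in $\xi$.

By \eqref{conj}, the limit $\cW u=\lim_{t\to\infty}e^{itH}\cU(t)u$ exists, and
\begin{equation}\label{rate}
\|e^{-itH}\cW u-\cU(t)u\|=O(t^{-1}),\qquad\|\cU(t)u\|_{L^\infty}=O(t^{-n/2}).
\end{equation}
We extend $\cW$ to an isometry on $L^2(Y)$. Let $u_f\in\mathcal H_f^+$ have partial
Fourier transform $\hat u_f=\int e^{-ir\rho}u_f\,dr\in C_0^\infty(Y)$. Stationary
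phase in $\rho$ gives
\[
Je^{-iS(t,D_r,\theta)}u_f=(2\pi i)^{-1/2}\,\cU(t)\hat u_f+o(1)
\quad\text{in }\mathcal H .
\]
Therefore $\Ran\cW=\Ran\Omega_+$.

\begin{proof}[\bf Proof of Theorem \ref{range}]
(i) For $u\in C_0^\infty(Y)$, \eqref{K} gives
\[
H\cU(t)u=\cU(t)(v^2u/2)+O(t^{-\epsilon}),\qquad\|L\,\cU(t)u\|=O(t^{-\epsilon}).
\]
So the limit defining $\cW u$ exists in the graph norm of $H$, and
$H\cW u=\cW(v^2u/2)$. Since $L$ is $H$-bounded, $Le^{-itH}\cW u\to0$. The vectors
$\cW u$ are dense in $\Ran\Omega_+\cap D(H)$ for the graph norm, and (i) follows.

(ii) Choose $\cJ$ so that $\{\rho^2/2:\rho\in\cJ\}$ is a neighbourhood of
$\supp\varphi$, and then take $\delta_0$ small. Use a partition of unity in
$(\rho,\nu)$, and divide by $\nu$ where $|\nu|\ge\delta_0/2$. This gives
\[
\varphi(H)=A_++A_-+EL+\text{(a compact operator)},
\]
where $A_\pm\in\Psi^0$ is microsupported in $\mathcal C_\pm$ and $E$ is bounded.
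Apply this to $e^{-itH}(1-\Pi_+)\psi$, which tends weakly to zero. By Proposition
\ref{key}, only the term $EL$ survives as $t\to+\infty$. Together with (i), this
proves (ii). The last assertion follows because $\Hac$ is carried by
$(0,\infty)$.
\end{proof}

For the proof of Proposition \ref{key} we need a lemma.

\begin{Lem}\label{wkb}
Let $\chi\in C_0^\infty(Y)$ be supported in a chart with coordinates
$y=(v,\theta)$. There are $\delta',c>0$ such that, for $|\xi|\le\delta'$, large $T$
and all $N$, the function $\phi=\cU(T)(\chi e^{iTy\cdot\xi})$ satisfies
\[
\|(1-\Pi_+)\phi\|+\sup_{t\ge0}\|1_{\{r\le cT\}}e^{-itH}\phi\|\le C_NT^{-N}.
\]
\end{Lem}

\begin{proof}
Put $\hbar=1/T$ and $\sigma=1-T/t\in[0,1)$. The equation $i\del_tu=t^{-2}Bu$
becomes
\[
i\hbar\,\del_\sigma u=\hbar^2Bu\qquad(0\le\sigma<1).
\]
The characteristics of $b$ move with speed $O(|\xi|)$, and their momenta change at
the rate $O(|\xi|^2)$. For small $\delta'$, the map from initial to current
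position is therefore $C^1$-close to the identity throughout $[0,1)$. So the
equation $\del_\sigma\Theta+b(t,y,\del_y\Theta)=0$ with
$\Theta|_{\sigma=0}=y\cdot\xi$ has a smooth solution near $\supp\chi$. We solve the
transport equations with initial amplitude $\chi$.

The phase and the amplitudes, and their first $\sigma$-derivatives, are bounded in
$C^\infty(Y)$. No bound on the time derivatives of $B$ is needed for this. Taking
sufficiently many terms, we obtain $u(t)$, supported in a fixed compact set, with
\[
u(T)=\chi e^{iTy\cdot\xi},\qquad\|(i\del_t-t^{-2}B(t))u(t)\|\le C_NT^{-N}t^{-2}.
\]
Moreover $u(t)$ has a limit $u_\infty$ in $L^2(Y)$ as $t\to\infty$. By \eqref{conj}
and Duhamel's formula,
\[
\|e^{-i(t-T)H}\phi-\cU(t)u(t)\|\le C_NT^{-N}\qquad(t\ge T).
\]
This gives the bound on $\{r\le cT\}$. Letting $t\to\infty$, we find
$\|\phi-e^{-iTH}\cW u_\infty\|\le C_NT^{-N}$. Since
$e^{-iTH}\cW u_\infty\in\Ran\Omega_+$, the other bound follows.
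\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{key}]
Let $A\in\Psi^m$ be microsupported in $\mathcal C_+$. Modulo a Hilbert--Schmidt
operator, $A^*=\Op(a)$ with $a$ supported in $\mathcal C_+$ and in a region of
large $r$. By a finite partition of unity we may assume that $\theta$ lies in a
chart. A partition of unity in $\log(r/\rho)$ gives $a=\sum_Ta_T$, where $T$ runs
through a geometric sequence and $|\rho-r/T|\le\delta_0$ on $\supp a_T$.

In the variables $(v,\theta)=(r/T,\theta)$, $\Op(a_T)$ is a semiclassical operator
with parameter $1/T$ and momentum $(\rho,v\nu)$. By \eqref{K}, multiplication by
$e^{-iK(T)}$ changes this momentum to $(\rho-v,v\nu)+O(T^{-\epsilon})$, and
$\Xi_T$ tends to the identity. Choose $\chi$, independent of $\delta_0$, equal to
$1$ near the relevant compact set of $(v,\theta)$. Take $\delta'$ from Lemma
\ref{wkb}, and then take $\delta_0\ll\delta'$.

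For $\|f\|\le1$ and large $T$, the function $u=\cU(T)^{-1}\Op(a_T)f$ is supported
where $\chi=1$. Its Fourier transform in $y$ satisfies $\hat u(T\xi)=O(T^m)$
everywhere, and $\hat u(T\xi)=O(T^{-N}\langle\xi\rangle^{-N})$ for
$|\xi|\ge\delta'$ and all $N$. Thus
\[
\Op(a_T)f=\Bigl(\frac T{2\pi}\Bigr)^n\int_{|\xi|\le\delta'}
\hat u(T\xi)\,\cU(T)(\chi e^{iTy\cdot\xi})\,d\xi+O(T^{-\infty}).
\]
Lemma \ref{wkb} now gives
\begin{equation}\label{dyad}
\|(1-\Pi_+)\Op(a_T)\|+\sup_{t\ge0}\|1_{\{r\le cT\}}e^{-itH}\Op(a_T)\|
=O(T^{-\infty}).
\end{equation}

Summing over $T$, we see that $A(1-\Pi_+)$ is bounded, for every $m$. Take
$\varphi\in C_0^\infty(\R)$ equal to $1$ near the values of $p$ on $\mathcal C_+$.
Then $A=\jr^{-n}\varphi(H)\cdot\jr^nA$ modulo $\Psi^{-\infty}$. The first factor is
Hilbert--Schmidt and $\jr^nA(1-\Pi_+)$ is bounded, so (i) follows.

By complex conjugation, (ii) is equivalent to $Ae^{itH}\psi\to0$ as $t\to+\infty$,
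for $A\in\Psi^0$ microsupported in $\mathcal C_+$. By \eqref{dyad},
\[
\lim_{T_0\to\infty}\ \sup_{t\ge0}\Bigl\|\sum_{T\ge T_0}\Op(a_T)^*e^{itH}\psi\Bigr\|=0
\]
for compactly supported $\psi$. The sums are bounded uniformly in $T_0$, so this
holds for all $\psi$. The remaining part of $A$ is compact, and $e^{itH}\psi$
tends weakly to zero for $\psi\in\Hac$. This proves (ii).
\end{proof}

\section{Proof of Theorem \ref{main}: completeness}\label{sec4}

We prove that (i) implies (ii). By Lemma \ref{chain}(ii), it suffices to show that
$\Ran\Omega_+=\Hac$ when $g$ has no spiral.

Let $\psi\in\Hac\ominus\Ran\Omega_+$. Since $\Pi_+$ commutes with $H$, we may
assume that the spectral measure of $\psi$ is supported in a compact interval
$I\subset(0,\infty)$ and has a bounded density. We must show that $\psi=0$.
Plancherel's theorem gives
\begin{equation}\label{HSb}
\int_\R\|A\psi(t)\|^2dt\le C_\psi\|A\|_{HS}^2
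\end{equation}
for every Hilbert--Schmidt operator $A$; see \cite[Section XI.3]{RS}.

Choose a real $\vartheta\in C_0^\infty(0,\infty)$ equal to $1$ near $I$. We extend
$\cO_\delta$ and $q_R$ from $\Sigma$ by homogeneity of degree zero in the momentum.
Let $\gamma\in S^0$ be real and supported in $\{r>1\}$, outside $\cO_{C_0\delta}$,
and where $p$ lies in the interior of $\{\vartheta=1\}$. We require $\gamma=1$ when
$r\ge2$, $p$ is near $I$, and the point is outside $\cO_{2C_0\delta}$. Put
$\Lambda=\Op(\gamma)$.

Let $\varphi\in C_0^\infty(\R)$ equal $1$ on $I$ and be supported close to $I$. For
suitable $\cJ$ and small $\delta$, the operator $(1-\Lambda)\varphi(H)$ is
microsupported in $\mathcal C_+$. We fix such a $\delta$. Since
$\psi=\varphi(H)(1-\Pi_+)\psi$, Proposition \ref{key}(i) and \eqref{HSb} give
\begin{equation}\label{out}
\int_\R\|\jr^N(1-\Lambda)\psi(t)\|^2dt<\infty\qquad\text{for all }N .
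\end{equation}

Let $q=q_R$ be given by Proposition \ref{barrier}. Then
\begin{equation}\label{Hq}
H_pq=\sqrt{2p}/r\qquad\text{on }\supp\gamma\cap\{1<q<3\}.
\end{equation}
Choose compact intervals $I_0,I_1,\ldots\subset(1,3)$ of positive length, with
$I_k\subset\operatorname{int}I_{k+1}$. Choose real
$\zeta_k\in C_0^\infty(\operatorname{int}I_{k+1})$ equal to $1$ on $I_k$, and set
\[
A_k=\Op(\vartheta(p)\zeta_k(q)),\qquad
\cE_k=\int_0^\infty\|\jr^{-(1+k\epsilon)/2}A_k\psi(t)\|^2dt .
\]
Each $\cE_k$ is finite by \eqref{HSb}, because the symbol of $A_k$ has compact
support.

Below, constants are independent of $R$, and $o(1)$ refers to $R\to\infty$. The
symbols containing $q$ are bounded in their classes uniformly in $R$, and they
vanish for $r\le e^{-4}R$. Hence any operator or remainder built from them which
is bounded in $\Psi^m$ tends to zero in $\Psi^{m+1}$. In particular, by
\eqref{HSb},
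\begin{equation}\label{top}
\cE_k=o(1)\qquad\text{if }k\epsilon>n+2 .
\end{equation}

We write $[E]=\int_0^\infty\langle E\psi(t),\psi(t)\rangle\,dt$. For the operators
$E$ used below, $E\varphi(H)\in\Psi^{-\infty}$ for each fixed $R$. So these
integrals converge absolutely.

\begin{Lem}\label{gard}
Let $E=E^*\in\Psi^{-1-k\epsilon}$ be a family of the kind just described. Suppose
that, on $\supp\gamma$, it is microsupported in $\{q\in I_{k+1}\}$ and its symbol
is nonnegative modulo $S^{-1-(k+1)\epsilon}$, uniformly in $R$. Then
$[E]\ge-C\cE_{k+1}-o(1)$.
\end{Lem}

\begin{proof}
Put $E'=\Lambda^*E\Lambda$, so that $E-E'=(1-\Lambda)^*E+\Lambda^*E(1-\Lambda)$.
For large $N$, both $\jr^{-N}E$ and $\jr^{-N}E\Lambda$ tend to zero in the
Hilbert--Schmidt norm. Hence \eqref{HSb}, \eqref{out} and the Cauchy--Schwarz
inequality give $[E]=[E']+o(1)$. The symbol of $A_{k+1}$ equals $1$ on the
microsupport of $E'$, so $[E']=[A_{k+1}^*E'A_{k+1}]+o(1)$. Finally,
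$E'\ge-C\jr^{-1-(k+1)\epsilon}$ by the sharp G\aa rding inequality.
\end{proof}

Let $\chi_0'$ be a positive multiple of $\zeta_0^2$, normalized so that
$\chi_0=-1$ to the left of $I_1$ and $\chi_0=0$ to its right. Put
$B_0=\operatorname{Re}\Op(\vartheta(p)\chi_0(q))$, where
$\operatorname{Re}A=(A+A^*)/2$. Then $\langle B_0\psi,\psi\rangle=o(1)$. For fixed
$R$, the operator $(B_0+1)\varphi(H)$ is compact, so
$\langle B_0\psi(t),\psi(t)\rangle\to-\|\psi\|^2$ as $t\to\infty$. Therefore
\[
\bigl[i[H,B_0]\bigr]=-\|\psi\|^2+o(1).
\]
By \eqref{Hq}, Lemma \ref{gard} applies with $k=0$ to
$i[H,B_0]-cA_0^*\jr^{-1}A_0$ for small $c>0$. We obtain
\begin{equation}\label{flux}
\|\psi\|^2+c\,\cE_0\le C\cE_1+o(1).
\end{equation}

It remains to absorb $\cE_1$. For $k\ge1$, choose a real
$\chi_k\in C_0^\infty(\operatorname{int}I_{k+1})$ with
\[
\chi_k'-k|\chi_k|=\zeta_k^2\qquad\text{outside }I_0 .
\]
To construct it, solve $\chi'=k\chi+\zeta_k^2$ to the left of $I_0$, starting from
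zero at the far left; then $\chi\ge0$. Solve $\chi'=-k\chi+\zeta_k^2$ to the right
of $I_0$, starting from zero at the far right; then $\chi\le0$. Join the two
solutions smoothly in $I_0$.

Put $B_k=\operatorname{Re}\Op(r^{-k\epsilon}\vartheta(p)\chi_k(q))$. On
$\supp\gamma$, by \eqref{Hq} and $|\rho|\le\sqrt{2p}$,
\[
H_p\bigl(r^{-k\epsilon}\chi_k(q)\bigr)
=r^{-1-k\epsilon}\bigl(\sqrt{2p}\,\chi_k'(q)-k\epsilon\rho\chi_k(q)\bigr)
\ge r^{-1-k\epsilon}\bigl(c\,\zeta_k(q)^2-C\zeta_0(q)^2\bigr).
\]
So Lemma \ref{gard} applies to
\[
i[H,B_k]-cA_k^*\jr^{-1-k\epsilon}A_k+CA_0^*\jr^{-1-k\epsilon}A_0 .
\]
Since $B_k$ is compact,
$\bigl[i[H,B_k]\bigr]=-\langle B_k\psi,\psi\rangle=o(1)$. The functions in the
range of $A_0$ vanish for $r\le e^{-4}R$. Hence
\[
\cE_k\le C\cE_{k+1}+CR^{-\epsilon}\cE_0+o(1)\qquad(k\ge1).
\]
Finitely many of these inequalities, together with \eqref{top}, give
$\cE_1\le CR^{-\epsilon}\cE_0+o(1)$. We insert this in \eqref{flux}. As $\cE_0$ is
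finite, it can be absorbed for large $R$, and we find $\|\psi\|^2\le o(1)$. Thus
$\psi=0$.\qed

\section{Proof of Theorem \ref{main}: incompleteness}\label{sec5}

Suppose that $g$ has a spiral. Take $w$, $c$ and $\Gamma$ from Proposition
\ref{stable}, and extend $\tilde g$ to a metric on $M$. In this section
$H=-\frac12\Delta_{\tilde g}$. Conjugation by the square root of
$d\mathrm{vol}_{\tilde g}/G\,dx$ carries $H$ to an operator on $\mathcal H$
satisfying Assumption \ref{ass}. It has $a_1=a_2=0$, $\tilde a_3=e^{-2w}a_3$ and a
potential of order $-2$, and $\|\tilde a_3-a_3\|_1\le C\|w\|_1$.

We construct a nonzero $\Psi\in\Hac$ orthogonal to $\Ran\Omega_+$. Since $c$ may
return from large distances, we use the nondispersive evolution generated by
$Q=\sqrt{2H}$.

Let $(\ell,y)$ be Fermi coordinates along $c$, and put $r_t=r(c(t))$. For a small
fixed $\sigma_0$, they are valid where $|\ell-t|+|y|\le4\sigma_0r_t$. In this
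region
\[
\tilde g^{\ell\ell}=1+\mathcal Ry\cdot y+O(|y|^3r_t^{-3}),
\]
the other components differ from the Euclidean ones by $O(|y|^2r_t^{-2})$, and the
Christoffel symbols are $O(|y|r_t^{-2})$. Set
\[
\phi=\ell+\tfrac12\Gamma(\ell)y\cdot y,\qquad
\alpha(\ell)=\exp\Bigl(-\frac12\int_0^\ell\tr\Gamma\Bigr).
\]
The imaginary part of \eqref{ric} shows that $|\alpha|^4$ is a constant multiple
of $\det\operatorname{Im}\Gamma$. Hence $|\alpha|\asymp r_t^{-(n-1)/4}$. By
\eqref{ric} we also have, with the bilinear product defined by $\tilde g$,
\begin{equation}\label{beam}
\begin{gathered}
d\phi\cdot d\phi=1+O(|y|^3r_t^{-3}),\qquad\Delta\alpha=O(r_t^{-2})\alpha,\\
2\,d\phi\cdot d\alpha+\alpha\Delta\phi=O(|y|r_t^{-2})\alpha .
\end{gathered}
\end{equation}

For $f\in C_0^\infty(1,2)$, put $F(z)=\int f(\lambda)e^{i\lambda z}d\lambda$ and
\[
\psi_t[f]=\chi\Bigl(\frac{|\ell-t|^2+|y|^2}{\sigma_0^2r_t^2}\Bigr)
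\alpha(\ell)F(\phi-t),
\]
where $\chi\in C_0^\infty(-1,1)$ equals $1$ near $0$. The function $F$ and its
derivatives decrease rapidly in $\{\operatorname{Im}z\ge0\}$. Moreover
$\operatorname{Im}\phi\ge0$ and $|\phi-t|\ge C^{-1}(|\ell-t|+|y|^2/r_t)$. Hence,
for $N$ as large as we wish,
\begin{equation}\label{size}
|\psi_t[f]|\le C_Nr_t^{-(n-1)/4}(1+|\ell-t|+|y|^2/r_t)^{-N},
\end{equation}
and all terms containing derivatives of $\chi$ are $O(r_t^{-\infty})$. Each factor
$|y|$ costs $r_t^{1/2}$ in $L^2$. Therefore \eqref{beam} gives, for some $N$,
\begin{equation}\label{err}
\|Q^2\psi_t[f]-\psi_t[\lambda^2f]\|+\|i\del_t\psi_t[f]-\psi_t[\lambda f]\|
\le Cr_t^{-3/2}\|f\|_{C^N}.
\end{equation}

To pass from $Q^2$ to $Q$, put $u(\sigma)=\psi_t[e^{-\sigma\lambda}f]$. Integration
of the derivative of $e^{-\sigma Q}(\del_\sigma+Q)u$ yields
\[
Q\psi_t[f]-\psi_t[\lambda f]
=-\int_0^\infty e^{-\sigma Q}(\del_\sigma^2-Q^2)u(\sigma)\,d\sigma=O(r_t^{-3/2}).
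\]
Here we used \eqref{err} and the exponential decay of
$\|e^{-\sigma\lambda}f\|_{C^N}$. Fix $f$ with $F(0)\ne0$, and write
$\psi_t=\psi_t[f]$. We have shown that $\|(i\del_t-Q)\psi_t\|\le Cr_t^{-3/2}$. By
Proposition \ref{stable}(i),
\[
\int r_t^{-3/2}dt=\int r^{-1/2}d\tau<\infty .
\]
So $\Psi=\lim_{t\to\infty}e^{itQ}\psi_t$ exists. It is nonzero, because
$|\psi_t|\ge C^{-1}r_t^{-(n-1)/4}$ where $|\ell-t|+|y|^2/r_t$ is small. By
\eqref{size},
\[
|\langle e^{-i\sigma Q}\Psi,\Psi\rangle|
=\lim_{t\to\infty}|\langle\psi_{t+\sigma},\psi_t\rangle|\le C(1+|\sigma|)^{-2}.
\]
Thus $\Psi\in\Hac$.

Now let $u\in C_0^\infty(Y)$. Choose $\varphi\in C_0^\infty(0,\infty)$ with
$\varphi(H)\cW u=\cW u$, and write
\[
e^{-it\sqrt{2E}}\varphi(E)=\int k_t(t')e^{-it'E}dt' .
\]
The $L^2$ norm of the left side in $E$ is $O(1)$, and that of its derivative is
$O(t)$. Hence $\|k_t\|_{L^1}=O(t^{1/2})$. By non-stationary phase,
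$\int_{t'\le c_1t}|k_t|\,dt'=O(t^{-\infty})$ for some $c_1>0$.

By \eqref{size} and $r_t\le Ct$, we have $\|\psi_t\|_{L^1}=O(t^{(n-1)/4})$. For
$t'\ge c_1t$, \eqref{rate} then gives
\[
|\langle e^{-it'H}\cW u,\psi_t\rangle|\le C\bigl(t^{-1}+t^{-n/2}t^{(n-1)/4}\bigr).
\]
It follows that
\[
|\langle e^{-itQ}\cW u,\psi_t\rangle|\le C\bigl(t^{-1/2}+t^{-(n-1)/4}\bigr)\to0 .
\]
Thus $\langle\cW u,\Psi\rangle=0$, and $\Psi\perp\Ran\Omega_+$. Since $\|w\|_1$ is
arbitrarily small, statement (ii) of Theorem \ref{main} fails.\qed

\section{Examples}\label{sec6}

In both examples $n=2$, $\del M=\R/2\pi\mathbb Z$, and $H=-\frac12\Delta_g$, with
$g=dr^2+f(r,\theta)^2d\theta^2$ for large $r$. We identify $H$ with an operator on
$\mathcal H$ as in Section \ref{sec5}.

\begin{Exm}\label{ex1}
Let $m\ge0$ be smooth and $2\pi$-periodic, vanishing on $[0,1]$ but not
identically. Put $F(x)=\int_0^\infty e^{-u}m(x+u)\,du$, and normalize $m$ so that
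$F(0)=1$. Then $F$ is positive and periodic, $F-F'=m$, and $F(x)=e^x$ on $[0,1]$.
Set
\[
f=rF(\theta-\log r).
\]
Assumption \ref{ass} holds. Since $\del_rf=m(\theta-\log r)\ge0$, the end is weakly
convex, and $\kappa\equiv2$.

Lift $\theta$ to $\R$. On the strip $0<\theta-\log r<1$, the coordinate
$y=e^\theta$ gives $g=dr^2+dy^2$ and $r<y<er$. So the end contains a Euclidean
sector, and the lines $y=cr$ with $1<c<e$ are spirals.

Let $u_t$ be a nonzero free wave on $\R^2$ whose Fourier transform is smooth and
compactly supported in $\{\xi_1<\xi_2<e\xi_1\}$. Let $\chi$ be a conic cut-off to
the sector, vanishing for small $r$ and equal to $1$ near the corresponding rays
for large $r$. By non-stationary phase and Cook's method,
$\Psi=\lim_{t\to\infty}e^{itH}\chi u_t$ exists in $D(H)$. It belongs to $\Hac$ by
the intertwining property. Since $r^{-1}\del_\theta=(y/r)\del_y$, and
$\|\del_yu_t\|$ is a positive constant, $\|L\Psi(t)\|$ does not tend to zero. By
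Theorem \ref{range}(i), $\Psi\notin\Ran\Omega_+$.

Spirals also exist for every $\del M$ when $n\ge3$. Take a subset
$S^1\times D^{n-2}$ of $\del M$, and use the angular metric
$F(\theta_1-\log r)^2d\theta_1^2+|d\theta'|^2$ near its central circle. The surface
$\{\theta'=0\}$ is totally geodesic and contains the spirals above. By Theorem
\ref{main}, every $M$ carries incomplete Laplacians satisfying Assumption
\ref{ass}.
\end{Exm}

\begin{Exm}\label{ex2}
With the same $F$, let $f=rF(\theta-\log r)+r/\log r$ for large $r$. The angular
metric differs from that of Example \ref{ex1} by $o(1)$, together with its
derivatives in $(s,\theta)$. So it has the same spirals. We show that the wave
operators are nevertheless complete.

Let $\psi\perp\Ran\Omega_+$ be as at the beginning of Section \ref{sec4}. On
$L^2(dr\,d\theta)$ we have, for large $r$,
\[
H=\tfrac12D_r^2+\tfrac12D_\theta f^{-2}D_\theta+V_1,
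\]
with $V_1$ a symbol of order $-2$. Let $A=\operatorname{Re}(j_1(r)D_r)$, where
$j_1\ge0$ is a cut-off to large $r$. Modulo differential operators with compact
support,
\[
i[H,A]=D_\theta\,j_1f^{-3}(\del_rf)\,D_\theta+O(r^{-3}),\qquad
\del_rf\ge\frac1{2\log r}.
\]
The expectation of $A$ in $\psi(t)$ is bounded. Since $n=2$, the operator
$\jr^{-3/2}\varphi(H)$ is Hilbert--Schmidt for $\varphi\in C_0^\infty(\R)$. So
\eqref{HSb} controls the errors, and
\begin{equation}\label{mor}
\int_0^\infty\bigl\|(\jr\log(2+\jr))^{-1/2}L\psi(t)\bigr\|^2dt<\infty .
\end{equation}
Differentiating the expectation of $j(r/Nt)$ over the time interval $[0,t]$ gives
\[
\limsup_{t\to\infty}\|1_{\{r>Nt\}}\psi(t)\|^2\le C/N .
\]
As $\psi(t)$ is bounded in $D(H)$, integration by parts shows that
$\limsup_{t\to\infty}\|1_{\{r>2Nt\}}L\psi(t)\|$ tends to zero as $N\to\infty$.

If $\psi\ne0$, Theorem \ref{range}(ii) therefore gives
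$\|1_{\{r\le2Nt\}}L\psi(t)\|\ge c>0$ for some $N$ and all large $t$. The integrand
in \eqref{mor} is then at least $c'/(t\log t)$, a contradiction. Hence $\psi=0$.
\end{Exm}

\begin{thebibliography}{99}
\bibitem{Co} C. Conley, \emph{Isolated Invariant Sets and the Morse Index}, CBMS
Regional Conf. Ser. Math. 38, Amer. Math. Soc., 1978.
\bibitem{CHS} H. Cornean, I. Herbst, E. Skibsted, Spiraling attractors and quantum
dynamics for a class of long-range magnetic fields, J. Funct. Anal. 247 (2007).
\bibitem{DG} J. Derezi\'nski, C. G\'erard, \emph{Scattering Theory of Classical and
Quantum $N$-Particle Systems}, Springer, 1997.
\bibitem{En} V. Enss, Asymptotic completeness for quantum mechanical potential
scattering I, Comm. Math. Phys. 61 (1978).
\bibitem{HS} I. Herbst, E. Skibsted, Absence of quantum states corresponding to
unstable classical channels, Ann. Henri Poincar\'e 9 (2008); arXiv:0710.0594.
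\bibitem{Ho} L. H\"ormander, \emph{The Analysis of Linear Partial Differential
Operators III}, Springer, 1985.
\bibitem{IN} K. Ito, S. Nakamura, Time-dependent scattering theory for
Schr\"odinger operators on scattering manifolds, J. London Math. Soc. 81 (2010);
arXiv:0810.1575.
\bibitem{IS1} K. Ito, E. Skibsted, Scattering theory for Riemannian Laplacians,
J. Funct. Anal. 264 (2013); arXiv:1109.1925.
\bibitem{IS2} K. Ito, E. Skibsted, Stationary scattering theory on manifolds, II,
arXiv:1602.07487.
\bibitem{IS3} K. Ito, E. Skibsted, Time-dependent scattering theory on manifolds,
J. Funct. Anal. 277 (2019); arXiv:1905.02942.
\bibitem{IS4} K. Ito, E. Skibsted, Scattering theory for $C^2$ long-range
potentials, arXiv:2408.02979.
\bibitem{It} S. Itozaki, Existence of wave operators with time-dependent modifiers
for the Schr\"odinger equations with long-range potentials on scattering
manifolds, arXiv:1201.0911.
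\bibitem{It2} S. Itozaki, Scattering theory for Schr\"odinger equations on
manifolds with asymptotically polynomially growing ends, arXiv:1112.5135.
\bibitem{Me} R. B. Melrose, Spectral and scattering theory for the Laplacian on
asymptotically Euclidian spaces, in \emph{Spectral and Scattering Theory}, Dekker,
1994.
\bibitem{Ra} J. Ralston, Gaussian beams and the propagation of singularities, in
\emph{Studies in Partial Differential Equations}, MAA Stud. Math. 23, 1982.
\bibitem{RS} M. Reed, B. Simon, \emph{Methods of Modern Mathematical Physics III},
Academic Press, 1979.
\bibitem{Ri} L. Rifford, Closing geodesics in $C^1$ topology, J. Differential Geom.
91 (2012); arXiv:1305.6058.
\bibitem{SS} B. Simon, T. Spencer, Trace class perturbations and the absence of
absolutely continuous spectra, Comm. Math. Phys. 125 (1989).
\bibitem{Ya} D. R. Yafaev, Wave operators for the Schr\"odinger equation, Theoret.
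Math. Phys. 45 (1980).
\end{thebibliography}

\end{document}
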